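\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{A Rule of Three for the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

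\begin{abstract}
We prove that one commutation relation of order three, imposed on an
analytic family of Hermitian Hamiltonians, produces a regular solution of the
Yang--Baxter equation with two spectral parameters. The result covers
vertex models, face models, and anyon chains. For arbitrary non-Hermitian
Hamiltonians we show that it is false, even when the family is constant.
\end{abstract}

\maketitle

\section*{Introduction}

A Hamiltonian that comes from a regular solution of the Yang--Baxter
equation satisfies an infinite sequence of commutation relations. Searches
for integrable chains impose only the first of them, which has order three,
and it has long been believed that nothing more is needed. Sanatani,
Shiraishi, and Ishii~\cite{SSI} recently proved this for diagonalizable
Hamiltonians and solutions of difference form $R(u-v)$. They left open the
case of general solutions $R(u,v)$, the class to which the Hubbard model
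belongs. This paper settles that case.

The simplest form of the result is as follows. Let $h(\theta)$ be a
two-site operator that depends holomorphically on~$\theta$ and is Hermitian
along some arc. Let $Q_2=\sum_j h_j$ and
$Q_3=\sum_j (h_j'+[h_j,h_{j+1}])$. Then the following are equivalent
(cf.\ Theorem~\ref{th:spin}):
\begin{itemize}
\item
$h(v)=\partial_uR(u,v)|_{u=v}$ for a meromorphic solution $R$ of the
Yang--Baxter equation with $R(v,v)=1$;
\item
$[Q_2,Q_3]=0$.
\end{itemize}

Our results are of three kinds:
\begin{itemize}
\item Rules of Three for spin chains, including non-Hermitian ones
(Section~\ref{sec:spin});
\item Rules of Three for face models and anyon chains, with a description of
the obstruction that holds for every~$h$ (Section~\ref{sec:chain});
\item counterexamples to the unrestricted conjecture (Section~\ref{sec:fail}).
\end{itemize}

The name comes from Blasiak and Fomin
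\cite[Theorems~3.2--3.3]{BF}. They use the Leibniz rule to show that a sum
commutes with an ordered product, or that a sum of derivations kills it, once
this is so for at most three indices at a time. In our setting, the sum is
the Hamiltonian, the derivation is the boost, and the product is an infinite
staircase of approximate $R$-matrices. Their theorems do not apply as stated,
but there is a resemblance: the whole commutator is governed by one expression
on three sites. We keep that expression as an error term and run the
implication backwards, from the infinite product to three sites.

Sections~\ref{sec:charges}--\ref{sec:sutherland} contain the lemmas.
Theorems~\ref{th:spin}, \ref{th:one-point}, \ref{th:obstruction},
and~\ref{th:chain} are proved in Section~\ref{sec:main-proofs}, and
Theorems~\ref{th:fail-density} and~\ref{th:fail-hamiltonian} in
Section~\ref{sec:fail-proofs}.

\section{Rules of Three for spin chains}
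\label{sec:spin}

Let $V$ be a finite-dimensional Hilbert space. For $x\in\End(V^{\otimes k})$,
let $x_j$ be the copy of~$x$ acting on the sites $j,\dots,j+k-1$ of a chain,
and let $x^{[L]}=\sum_{j\in\ZZ/L}x_j$ be the sum of these copies over a ring
of $L$ sites. Throughout the paper, $U\subset\CC$ is a simply connected domain.
Let $h\colon U\to\End(V\otimes V)$ be holomorphic, with derivative~$h'$. We call
$h(\theta)$ the \emph{density} and $h(\theta)^{[L]}$ the \emph{Hamiltonian}.

\begin{definition}
\label{def:R}
An \emph{$R$-matrix for~$h$} is a meromorphic two-site function $R(u,v)$ on
$U\times U$, holomorphic near the diagonal, such that
\begin{gather}
R(v,v)=1,\qquad \partial_uR(u,v)|_{u=v}=h(v), \label{eq:regular}\\
R_1(u,v)\,R_2(u,w)\,R_1(v,w)=R_2(v,w)\,R_1(u,w)\,R_2(u,v). \label{eq:YBE}
\end{gather}
(This is the braid form of the Yang--Baxter equation. Multiplying $R$ by the
flip of $V\otimes V$ gives the other customary form.)
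We say that $h$ satisfies the \emph{Reshetikhin relation} if for each
$\theta\in U$ there is a two-site operator~$X$ such that
\begin{equation}
\label{eq:resh}
\bigl[h_1+h_2,\,[h_1,h_2]+h_1'\bigr]+[h_1,h_2']=X_2-X_1 .
\end{equation}
\end{definition}

Relation~\eqref{eq:resh} is the local form of $[Q_2,Q_3]=0$; see
Lemma~\ref{lem:Q3}.

\begin{theorem}[The Rule of Three for the Yang--Baxter equation]
\label{th:spin}
Assume that the points~$\theta$ at which $h(\theta)^{[L]}$ is diagonalizable
for infinitely many~$L$ accumulate in~$U$. Then the following are equivalent:
\begin{itemize}
\item $h$ has an $R$-matrix;
\item $h$ satisfies the Reshetikhin relation~\eqref{eq:resh}.
\end{itemize}
The $R$-matrix is unique up to a scalar factor.
\end{theorem}

The assumption holds if $h$ is Hermitian along an arc. When $h$ is constant,
we recover the following theorem.

\begin{corollary}[\cite{SSI}]
\label{cor:SSI}
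Let $h\in\End(V\otimes V)$, with $h^{[L]}$ diagonalizable for all large~$L$.
If $[h_1+h_2,[h_1,h_2]]=X_2-X_1$ for some two-site~$X$, then $h$ has an
$R$-matrix of difference form.
\end{corollary}

\begin{proof}
Take $U=\CC$. By uniqueness, $R/\tr R$ is unchanged by
$(u,v)\mapsto(u+c,v+c)$. Multiply it by a scalar function of $u-v$ to
restore~\eqref{eq:regular}. (This factor can also be chosen to clear the
poles, as in the statement in~\cite{SSI}.)
\end{proof}

\begin{remark}
\label{rem:history}
For constant~$h$, relation~\eqref{eq:resh} appears in~\cite{KS}, where it is
attributed to Reshetikhin. The conjecture that it is sufficient dates from
the early 1980s~\cite{JM,KS}; see also~\cite{GM} and the account
in~\cite{SSI}. Nonconstant~$h$ are needed for Shastry's $R$-matrix of the
Hubbard model~\cite{LZMG,Shastry}. In that generality, \eqref{eq:resh} is the
basis of the classification method of de~Leeuw, Paletta, Pribytok, Retore,
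and Ryan~\cite{LPPRR}. Its sufficiency was observed there in all examples,
and is stated as a belief in~\cite{CL}. In both papers the Yang--Baxter
equation is checked separately for each solution.

Two recent results are closest to ours. Hokkyo~\cite{Hokkyo} showed that for
Hermitian Hamiltonians, with or without a parameter, the relation gives
infinitely many commuting charges; he does not construct an $R$-matrix.
The paper~\cite{SSI} proves Corollary~\ref{cor:SSI} and poses the extension
beyond difference form as an open problem. We borrow a step from each.
Lemma~\ref{lem:hokkyo} is Hokkyo's argument, and the plan of removing the
error in the Sutherland equation one order at a time is that of~\cite{SSI}.
\end{remark}

There is also a criterion that involves only one member of the family, and
does not ask that anything be diagonalizable. Let $\Gamma$ be the group of
$\gamma\in GL(V)$ such that $\gamma\otimes\gamma$ commutes with $h(\theta)$
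for all~$\theta$.

\begin{theorem}
\label{th:one-point}
The conclusions of Theorem~\ref{th:spin} also hold if some $\theta_0\in U$ has
the following property. There is no traceless $x\in\End(V^{\otimes 3})$ such
that, for all large~$L$, the operator $x^{[L]}$ is nonzero, is nilpotent, and
commutes with $h(\theta_0)^{[L]}$ and with $\gamma^{\otimes L}$ for all
$\gamma\in\Gamma$.
\end{theorem}

For instance, it is enough that $h(\theta_0)$ be Hermitian and that its
conserved three-site sums commute with one another. Each of these sums then
commutes with its adjoint, so it cannot be nilpotent unless it is zero.

\begin{remark}
We always require \eqref{eq:resh} along a whole family, as in
\cite{CL,Hokkyo,LPPRR}. We make no claim about an isolated Hamiltonian that
is only known to have some conserved three-site sum (cf.~\cite{GM}).
\end{remark}

\section{Rules of Three for face models and anyon chains}
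\label{sec:chain}

Our arguments use only a few properties of a spin chain.

\begin{definition}
\label{def:chain}
Let $\cA$ be a complex unital $*$-algebra with a trace such that $\tr 1=1$ and
$\langle x,y\rangle=\tr(x^*y)$ is positive definite. Let $\tau$ be a
trace-preserving $*$-automorphism, and write $x_j=\tau^jx$. We call $\cA$ a
\emph{chain algebra} if it is the union of finite-dimensional unital
$*$-subalgebras $\cA_{[a,b]}$ (for integers $a\le b$) that grow with the
interval and satisfy:
\begin{itemize}
\item[(C1)] $\tau\cA_{[a,b]}=\cA_{[a+1,b+1]}$, and $\tau$ fixes only the scalars;
\item[(C2)] $\cA_{[a,b]}$ commutes with $\cA_{[c,d]}$ if $b<c$;
\item[(C3)] for $a\le c\le b\le d$, the orthogonal projection onto
$\cA_{[c,d]}$ maps $\cA_{[a,b]}$ into $\cA_{[c,b]}$.
\end{itemize}
Elements of $\cA_{[0,k-1]}$ are called \emph{$k$-site} elements.
\end{definition}

\begin{example}
\label{ex:chain}
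In each of the following cases, the projection in~(C3) is a partial trace,
suitably weighted, over the sites $a,\dots,c-1$.
\begin{itemize}
\item
\emph{Spin chains.} Take $\cA_{[1,n]}=\End(V^{\otimes n})$ with the normalized trace.
\item
\emph{Face models.} Fix a finite connected graph with Perron--Frobenius
eigenvalue $\kappa>0$ and positive unit eigenvector~$\psi$. Let $\cA_{[1,n]}$
consist of the operators on the span of paths of length~$n$ that preserve both
endpoints (cf.~\cite{GHJ}). The projection onto a path from $p$ to~$q$ has trace
$\kappa^{-n}\psi(p)\psi(q)$. Here the sites are the steps of a path, two-site
elements are systems of face weights, and \eqref{eq:YBE} is the
star--triangle relation. An element fixed by~$\tau$ is a function of a single
vertex of the path and agrees at the two ends of each edge, so it is a scalar.
\item
\emph{Anyon chains.} Take $\cA_{[1,n]}=\End(Y^{\otimes n})$, for a nonzero
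object $Y$ of a unitary tensor category with simple unit, with the normalized
spherical trace. If $x\in\cA_{[1,n]}$ is fixed by~$\tau$, then
$x\otimes1=1\otimes x$ on $Y^{\otimes 2n}$, and a partial trace shows that $x$
is a scalar.
\end{itemize}
\end{example}

From now on, $h\colon U\to\cA_{[0,1]}$ is a holomorphic function with values in
a chain algebra. Definition~\ref{def:R} applies without change.

We next give a meaning to sums over the infinite chain. Let $T$ be the
automorphism $f(j)\otimes x\mapsto f(j+1)\otimes\tau x$ of the algebra
$\CC[j]\otimes\cA$, and let
\[
\cS=(\CC[j]\otimes\cA)\big/(1-T)(\CC[j]\otimes\cA).
\]
We denote the class of $f\otimes x$ by $\sum_jf(j)\,x_j$. Thus the only rule
imposed on such sums is that the summation index may be shifted. By~(C2),
the bracket $[a,b]=\sum_{k\in\ZZ}[T^ka,b]$ has finitely many nonzero terms. It
descends to~$\cS$, where it is antisymmetric. It satisfies the Jacobi identity
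because $\sum_k\ad T^ka$ is a derivation that commutes with~$T$.

A \emph{charge} is an element of the form $\Sigma x=\sum_jx_j$. It is a
\emph{three-site charge} if $x$ can be taken in $\cA_{[0,2]}$. Since
$\Sigma1=\sum_j(j+1)-\sum_j j=0$, we may always take $x$ traceless.

Let $\cO$ be the ring of holomorphic functions on~$U$. In the Lie algebra
$\cO\otimes\cS$, set
\begin{equation}
\label{eq:boost}
H=\Sigma h,\qquad K=\textstyle\sum_j j\,h_j,\qquad B=\partial_\theta-\ad K,\qquad
Q_n=B^{\,n-2}H\quad(n\ge2).
\end{equation}
The derivation $B$ is the \emph{boost} of~\cite{LZMG,Tetelman}.
The next theorem makes no assumption on~$h$. It says that a failure of
integrability, however late it occurs, is visible on three sites.

\begin{theorem}[The Rule of Three for obstructions]
\label{th:obstruction}
The following are equivalent:
\begin{itemize}
\item $h$ has an $R$-matrix;
\item $[Q_m,Q_n]=0$ for all $m,n\ge2$;
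\item $[H,Q_n]=0$ for all $n\ge 2$.
\end{itemize}
If they hold, the $R$-matrix is unique up to a scalar factor. If they fail, let
$\Omega=[H,Q_n]$ be the first of these commutators that is not identically
zero. Then $Q_n$ is a charge and $\Omega$ is a three-site charge. If moreover
$h$ satisfies~\eqref{eq:resh}, then $[H,\Omega]=0$.
\end{theorem}

For $x\in\cA$, write $\sigma_Nx=x_0+\dots+x_{N-1}$. Charges carry the bilinear form
\begin{equation}
\label{eq:form}
(\Sigma x,\Sigma y)=\lim_{N\to\infty}\tfrac1N\tr(\sigma_Nx\cdot\sigma_Ny)
\qquad(\tr x=\tr y=0);
\end{equation}
see Lemma~\ref{lem:form}. In a spin chain, it is the finite sum
$\sum_k\tr(x_ky)$. Let $\cC(\theta)$ be the finite-dimensional space of
three-site charges that commute with~$H(\theta)$.

\begin{theorem}[The Rule of Three for chain algebras]
\label{th:chain}
Assume that the points $\theta$ at which the form~\eqref{eq:form} is
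nondegenerate on $\cC(\theta)$ accumulate in~$U$. This is the case if $h$ is
Hermitian along an arc. Then the following are equivalent:
\begin{itemize}
\item $h$ has an $R$-matrix;
\item $h$ satisfies the Reshetikhin relation~\eqref{eq:resh}.
\end{itemize}
\end{theorem}

\begin{remark}
Nondegeneracy at a given point is a matter of finite linear algebra, so
Theorem~\ref{th:chain} is also a practical test for non-Hermitian families.
For face models and anyon chains, it appears to be new even when $h$ is
constant and Hermitian. Face models are the setting of Jimbo and
Miwa~\cite{JM}. For anyon chains, the sufficiency of $[Q_2,Q_3]=0$ is the working
hypothesis of~\cite{BCL}.
\end{remark}

\section{Failure of the Rule of Three}
\label{sec:fail}

Some assumption on $h$ is necessary. Let $E_{ik}$ be the $d\times d$ matrix
units, and set
\begin{equation}
\label{eq:AJ}
A=E_{1d},\qquad J=E_{21}+E_{32}+\dots+E_{d,d-1}.
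\end{equation}

\begin{theorem}
\label{th:fail-density}
Let $d\ge3$ be odd, $V=\CC^d$, and $h=(A-J)\otimes1+1\otimes J$. Then
$[H,Q_n]=0$ for $n\le d+1$, but $[H,Q_{d+2}]\ne0$. In particular, $h$
satisfies the Reshetikhin relation and has no $R$-matrix.
\end{theorem}

So no fixed number of the relations $[H,Q_n]=0$ suffices in all dimensions.
For $\dim V=2$, the computer-aided classification in~\cite{CL} finds no
counterexample.

The Hamiltonian in Theorem~\ref{th:fail-density} has no interaction, and its
other density $A\otimes1$ does have an $R$-matrix. In the next example,
changing the density does not help.

\begin{theorem}
\label{th:fail-hamiltonian}
Let $V=\CC^3\oplus\CC$, and let $\pi$ be the projection onto the second summand.
Take $d=3$ in~\eqref{eq:AJ}, extend $A$ and $J$ by zero to~$V$, and set
\[
h=(A-J)\otimes\pi+\pi\otimes J+\mu\,\pi\otimes1 .
\]
Then $h$ satisfies the Reshetikhin relation. For all but finitely many
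$\mu\in\CC$, no constant density $\tilde h$ with $\Sigma\tilde h=\Sigma h$ has
an $R$-matrix. In particular, this Hamiltonian does not come from a regular
solution of difference form.
\end{theorem}

Thus the conjecture of the 1980s is false when stated for all Hamiltonians,
and diagonalizability cannot simply be deleted from Corollary~\ref{cor:SSI}.
Both proofs exclude formal power series solutions as well.

\begin{remark}
The matrix function $e^{sJ}Ae^{-sJ}$ commutes with its derivative, although its
values do not commute with each other. Functions of this kind are classical,
and the subject goes back to Schur; see~\cite{HMS}.
\end{remark}

\begin{example}
One diagonalizable point is not enough in Theorem~\ref{th:spin}. Take $h$ from
Theorem~\ref{th:fail-density}. The family $\theta h$ satisfies~\eqref{eq:resh}
and is Hermitian at $\theta=0$. An $R$-matrix for it would become an $R$-matrix
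for~$h$ in the coordinate $\theta^2/2$ near $\theta=1$.
\end{example}

For constant $h$ and fixed $d=\dim V$, finitely many of the relations
$[H,Q_n]=0$ imply all the others, by Hilbert's basis theorem.

\begin{problem}
Find the smallest $n(d)$ such that the relations with $n\le n(d)$ suffice. By
Theorem~\ref{th:fail-density}, $n(d)\ge d+2$ for odd $d\ge3$.
\end{problem}

\section{Lemmas on charges}
\label{sec:charges}

\begin{lemma}
\label{lem:kernel}
Let $x\in\cA_{[1,n]}$ be traceless, with $n\ge2$. Then $\Sigma x=0$ if and only if
$x=y-\tau y$ for some $y\in\cA_{[1,n-1]}$.
\end{lemma}

\begin{proof}
One direction is clear. For the other, let
$1\otimes x=(1-T)\sum_{i=0}^rj^i\otimes y^{(i)}$. As $\tau$ preserves the
splitting of $\cA$ into scalars and traceless elements, we may take all
$y^{(i)}$ traceless. If $r>0$, then the coefficient of $j^r$ gives
$\tau y^{(r)}=y^{(r)}$, so $y^{(r)}=0$ by~(C1). Hence $x=y-\tau y$ with
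$y=y^{(0)}$. For large~$N$, the formulas
\[
y=x_0+\dots+x_{N-1}+y_N,\qquad y=y_{-N}-x_{-1}-\dots-x_{-N}
\]
show that $y$ lies in some $\cA_{[1,d]}$ and in some $\cA_{[a,n-1]}$. Now
apply~(C3).
\end{proof}

Lemma~\ref{lem:kernel} identifies the kernel of a linear map, so it remains
true after tensoring with~$\cO$.

\begin{lemma}
\label{lem:Q3}
We have $Q_3=\Sigma(h_1'+[h_1,h_2])$, and $[H,Q_3]=0$ is equivalent
to~\eqref{eq:resh}.
\end{lemma}

\begin{proof}
The first claim follows from
\[
[K,H]=\textstyle\sum_j\bigl(j[h_j,h_{j+1}]+(j+1)[h_{j+1},h_j]\bigr)=-\Sigma[h_1,h_2].
\]
Since $[h_0,h_2]=0$, we have $[h_0,[h_1,h_2]]=-[h_2,[h_0,h_1]]$. So in
$[H,Q_3]$ the terms $[h_0,[h_1,h_2]]$ and $[h_3,[h_1,h_2]]$ cancel after a shift.
What remains is $\Sigma$ applied to the left side of~\eqref{eq:resh}, which is
traceless. Apply Lemma~\ref{lem:kernel}.
\end{proof}

\begin{lemma}[cf.~\cite{Hokkyo}]
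\label{lem:hokkyo}
Let $Y\in\cO\otimes\cS$ be a charge with $[H,Y]=0$. Then $BY$ is a charge. If in
addition $[H,Q_3]=0$, then $[H,[H,BY]]=0$.
\end{lemma}

\begin{proof}
Let $Y=\Sigma y$. By Lemma~\ref{lem:kernel}, $\sum_k[h_k,y]=z-\tau z$ for some~$z$.
Then
\[
[K,Y]=\textstyle\sum_jj\,(z_j-z_{j+1})+\Sigma\bigl(\sum_kk[h_k,y]\bigr)
=\Sigma\bigl(z+\sum_kk[h_k,y]\bigr),
\]
so $BY$ is a charge. Applying $B$ to $[H,Y]=0$ gives $[H,BY]=-[Q_3,Y]$. If both
$Q_3$ and $Y$ commute with~$H$, then so does their bracket.
\end{proof}

The next lemma is a version of Gordin's martingale decomposition~\cite{Gordin}.

\begin{lemma}
\label{lem:gordin}
Let $x\in\cA_{[0,n]}$ be traceless, with $n\ge1$. Then $x=\tilde x+z-\tau z$, where
$z\in\cA$, and $\tilde x\in\cA_{[0,n]}$ is orthogonal to $\cA_{[1,b]}$ for every~$b$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\cA_{[0,n]}$ onto $\cA_{[1,n]}$. The map
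$\Theta=\tau^{-1}\Pi$ sends $\cA_{[0,n]}$ to itself and preserves the trace. If
$\Theta y=y$, then $\|\Pi y\|=\|y\|$. Hence $\Pi y=y$ and $\tau y=y$, so $y$ is a
scalar. Therefore $1-\Theta$ is bijective on the traceless part of
$\cA_{[0,n]}$. Write $x=y-\Theta y$, and take $\tilde x=y-\Pi y$ and $z=-\Theta y$.
The orthogonality follows from~(C3).
\end{proof}

\begin{lemma}
\label{lem:form}
Formula~\eqref{eq:form} defines a bilinear form on charges, with
$(\Sigma x^*,\Sigma x)>0$ whenever $\Sigma x\neq0$. If $H$, $Y$, $Z$ are charges and
$[H,Y]=0$, then $([H,Z],Y)=0$.
\end{lemma}

\begin{proof}
Adding $z-\tau z$ to $x$ changes $\sigma_Nx$ by $z-z_N$, whose norm is bounded.
So we may translate traceless $x$ and~$y$ into $\cA_{[0,n]}$ and use
Lemma~\ref{lem:gordin}. It gives
$\tr(\tilde x_i\tilde y_k)=\langle\tilde x_i,\tilde x_k\rangle=0$ for $i\ne k$.
Thus $\|\sigma_Nx\|=\sqrt N\,\|\tilde x\|+O(1)$, and the limit
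in~\eqref{eq:form} exists and equals $\tr(\tilde x\tilde y)$. By
Lemma~\ref{lem:kernel}, it depends only on $\Sigma x$ and~$\Sigma y$. We also get
$(\Sigma x^*,\Sigma x)=\|\tilde x\|^2$, which is positive if
$\Sigma x=\Sigma\tilde x$ is nonzero.

For the last claim, let $H=\Sigma h$, $Y=\Sigma y$, $Z=\Sigma z$, with $y$ and~$z$
traceless, and let $\nabla=\sum_k\ad h_k$. By Lemma~\ref{lem:kernel},
$\nabla y=f-\tau f$ for some~$f$. Hence
\[
\tr(\sigma_N\nabla z\cdot\sigma_Ny)=-\tr(\sigma_Nz\cdot\sigma_N\nabla y)
=-\tr\bigl(\sigma_Nz\cdot(f-f_N)\bigr)=O(\sqrt N).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:ring}
In a spin chain, let $x,y,z\in\cA_{[0,n]}$, with $n\ge1$ and $z$ traceless, and let
$L>3n+1$. Then:
\begin{itemize}
\item $\Sigma z=0$ if and only if $z^{[L]}=0$;
\item $[\Sigma x,\Sigma y]=\Sigma z$ implies $[x^{[L]},y^{[L]}]=z^{[L]}$.
\end{itemize}
\end{lemma}

\begin{proof}
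If $\Sigma z=0$, then $z^{[L]}$ telescopes to zero, by Lemma~\ref{lem:kernel}.
In general, $z^{[L]}=\tilde z^{[L]}$, and the partial trace of $\tilde z$ over
site~$0$ vanishes. Of two distinct translates of $[0,n]$ on the ring, one has its
first site outside the other. So the $L$ translates of~$\tilde z$ are orthogonal,
and $z^{[L]}=0$ forces $\tilde z=0$, whence $\Sigma z=0$. Finally,
$w=\sum_k[x_k,y]$ lies in $\cA_{[-n,2n]}$ and satisfies
$w^{[L]}=[x^{[L]},y^{[L]}]$. If $\Sigma w=\Sigma z$, then $(w-z)^{[L]}$ telescopes to
zero.
\end{proof}

\section{Sums \emph{vs.}\ staircase products}
\label{sec:staircase}

We now work in $(\cO\otimes\cA)[[t]]$, with the derivation
$\delta=\partial_\theta-\partial_t$. A \emph{gate} is a series $g=1+O(t)$ with
two-site coefficients. Its \emph{defect} is the series
\begin{equation}
\label{eq:defect}
D(g)=h_2\,g_1g_2-g_1g_2\,h_1-(\delta g)_1\,g_2+g_1\,(\delta g)_2 ,
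\end{equation}
whose coefficients lie in $\cO\otimes\cA_{[1,3]}$. The model for a gate is the
Taylor series of $R(\theta+t,\theta)$. In that case $\delta$ is the derivative in the
second argument of~$R$, and $D(g)=0$ is the Sutherland
equation~\cite{Sutherland}.

For $x\in\cO\otimes\cA_{[a,b]}$, set
\[
\beta_k(x)=\lim_{N\to\infty}(g_kg_{k+1}\cdots g_N)^{-1}\,x\,(g_kg_{k+1}\cdots g_N).
\]
This limit exists $t$-adically. Indeed, let $\Delta_N$ be the difference between
the $N$th term and the preceding one. For $N>\max(b,k)$, the term with index $N-2$
commutes with~$g_N$. Hence
$\Delta_N=g_N^{-1}\Delta_{N-1}g_N-\Delta_{N-1}$, and each step gains a factor
of~$t$. By~(C2), $\beta_k(x)$ has the same value for all $k\le a-1$; call
it~$\alpha(x)$. The maps $\beta_k$ and $\alpha$ extend to
$\cO[[t]]$-linear automorphisms congruent to the identity modulo~$t$, and
$\alpha$ commutes with~$\tau$. Informally, $\alpha$ is conjugation by the product
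$\cdots g_0g_1g_2\cdots$.

The following lemma plays the role of the Leibniz computation in
\cite[Section~6]{BF}.

\begin{lemma}
\label{lem:staircase}
Let $p_j=\beta_{j+1}\bigl(g_j^{-1}(\delta g)_j\bigr)$ and
$\varepsilon=\beta_3\bigl((g_1g_2)^{-1}D(g)\bigr)$. Then $p_j=\tau^jp_0$, and
\begin{align}
\alpha(h_2)&=h_1+p_1-p_2+\varepsilon, \label{eq:alpha-h}\\
\alpha(\delta x)&=\delta\alpha(x)+\textstyle\sum_j[p_j,\alpha(x)].
\label{eq:alpha-delta}
\end{align}
\end{lemma}

\begin{proof}
The first claim holds because $\tau\beta_k=\beta_{k+1}\tau$. Multiplying
\eqref{eq:defect} on the left by $(g_1g_2)^{-1}$, we get
\begin{equation}
\label{eq:defect2}
(g_1g_2)^{-1}h_2\,g_1g_2
=h_1+g_2^{-1}(g^{-1}\delta g)_1\,g_2-(g^{-1}\delta g)_2+(g_1g_2)^{-1}D(g).
\end{equation}
Apply $\beta_3$. The left side becomes $\beta_1(h_2)=\alpha(h_2)$, and
$\beta_3(h_1)=h_1$. This gives~\eqref{eq:alpha-h}.

For $G=g_k\cdots g_N$, the Leibniz rule gives
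\begin{align*}
G^{-1}(\delta x)G&=\delta(G^{-1}xG)+[G^{-1}\delta G,\,G^{-1}xG],\\
G^{-1}\delta G&=\textstyle\sum_{j=k}^N
(g_{j+1}\cdots g_N)^{-1}\,g_j^{-1}(\delta g)_j\,(g_{j+1}\cdots g_N).
\end{align*}
Work modulo a fixed power of~$t$. Then $G^{-1}xG$ is supported in an interval
independent of $k$ and~$N$, and the $j$th summand is supported within a bounded
distance of~$j$. So boundedly many summands contribute to the commutator. Letting
$N\to\infty$ and $k\to-\infty$ gives~\eqref{eq:alpha-delta}.
\end{proof}

\begin{proposition}
\label{pr:defect}
Let $g$ be a gate with $D(g)=t^m\omega+O(t^{m+1})$, where $m\ge1$ and $\omega$ may
be zero. Then $[H,Q_n]=0$ for $2\le n\le m$, and
\begin{equation}
\label{eq:key}
[H,Q_{m+1}]=(-1)^m\,m!\;\Sigma\omega .
\end{equation}
\end{proposition}

\begin{proof}
Since $\alpha$ and $\delta$ commute with~$\tau$, they act on $(\cO\otimes\cS)[[t]]$,
and $\alpha$ preserves the bracket. Let $P=\sum_jp_j$. We have
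$\varepsilon=t^m\omega+O(t^{m+1})$. Summing the translates of~\eqref{eq:alpha-h}
with weights $1$ and~$j$, we obtain
\begin{align}
\alpha(H)&=H+t^m\,\Sigma\omega+O(t^{m+1}), \label{eq:alpha-H}\\
\alpha(K)&=\textstyle\sum_j j\,(h_{j-1}+p_{j-1}-p_j)+O(t^m)=K+H+P+O(t^m).
\label{eq:alpha-K}
\end{align}
Put $C=B-\ad H$. For $Y\in\cO\otimes\cS$, we have $BY=\delta Y-[K,Y]$. When we
apply~$\alpha$ and use \eqref{eq:alpha-delta} and~\eqref{eq:alpha-K}, the two terms
containing $P$ cancel, leaving
\[
\alpha(BY)=(C-\partial_t)\,\alpha(Y)+O(t^m).
\]
Write $\alpha=\sum_kt^k\alpha_k$, with $\alpha_k$ acting on $\cO\otimes\cS$. The last
equation says that $(k+1)\alpha_{k+1}=C\alpha_k-\alpha_kB$ for $k<m$. The
coefficients of $e^{tC}e^{-tB}$ obey the same recursion, so
\begin{equation}
\label{eq:ctm}
\alpha\equiv e^{tC}e^{-tB}\pmod{t^{m+1}}.
\end{equation}
Substituting this into~\eqref{eq:alpha-H} and applying $e^{-tC}$, we find
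\[
e^{-tB}H\equiv e^{-tC}H+t^m\,\Sigma\omega\pmod{t^{m+1}}.
\]
Thus $B^kH=C^kH$ for $k<m$, and $B^mH-C^mH=(-1)^mm!\,\Sigma\omega$. Consequently,
for $1\le k\le m$,
\[
B^kH-C^kH=(B-C)B^{k-1}H=[H,Q_{k+1}],
\]
and both claims follow.
\end{proof}

Formula~\eqref{eq:ctm} is a formal version, with a parameter, of the relation
between the boost and corner transfer matrices~\cite{Thacker}.

\begin{lemma}
\label{lem:correct}
If $[H,Q_n]=0$ for $2\le n\le m$, then some gate has $D(g)=O(t^m)$. If
$[H,Q_n]=0$ for all~$n$, then some gate has $D(g)=0$.
\end{lemma}

\begin{proof}
The gate $1+th$ has defect $O(t)$. Suppose that $D(g)=t^m\omega+O(t^{m+1})$ and
$[H,Q_{m+1}]=0$. Then $\Sigma\omega=0$ by~\eqref{eq:key}. Taking the trace
of~\eqref{eq:defect2} shows that $\tr\omega=0$. By Lemma~\ref{lem:kernel},
$\omega=y_1-y_2$ for a holomorphic two-site~$y$. Replace $g$ by
$g-t^{m+1}y/(m+1)$. Modulo $t^{m+1}$, this leaves $g$ unchanged and adds $t^my$
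to~$\delta g$, so it subtracts $t^m(y_1-y_2)$ from $D(g)$. The first claim follows
by induction. The successive corrections converge $t$-adically, which gives the
second.
\end{proof}

\section{From the Sutherland equation to the Yang--Baxter equation}
\label{sec:sutherland}

For a scalar series $\varphi=1+O(t)$, we have $D(\varphi g)=\varphi^2D(g)$. So in
solving $D(g)=0$ we may divide by $\tr g$. By~(C1), the map $z\mapsto z_1-z_2$ is
injective on traceless two-site elements. Fix a linear left inverse~$\lambda$ of it,
defined on $\cA_{[1,3]}$.

\begin{lemma}
\label{lem:converge}
There is at most one gate with $D(g)=0$ and $\tr g=1$. If it exists, it is the
Taylor series of $S(\theta+t,\theta)$, for a function $S(u,v)$ holomorphic near the
diagonal of $U\times U$.
\end{lemma}

\begin{proof}
For a two-site $a$ and a traceless two-site~$z$, let $M_a(z)=z_1a_2-a_1z_2$. Since
$\lambda M_1$ is the identity, the function
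\[
F(\theta,a)=(\lambda M_a)^{-1}\lambda\bigl(h_2(\theta)\,a_1a_2-a_1a_2\,h_1(\theta)\bigr)
\]
is holomorphic for $\theta\in U$ and $a$ near~$1$. As $\delta g$ is traceless,
$D(g)=0$ implies $\delta g=F(\theta,g)$, that is,
$\partial_tg=\partial_\theta g-F(\theta,g)$. This equation and $g|_{t=0}=1$
determine all coefficients of~$g$. By Cauchy's theorem, the problem
$\partial_vS=F(v,S)$, $S|_{v=u}=1$ has a solution holomorphic in $(u,v)$ near the
diagonal. The Taylor series of $S(\theta+t,\theta)$ satisfies the same equation
as~$g$, so it equals~$g$.
\end{proof}

\begin{lemma}
\label{lem:YBE}
The function $S$ of Lemma~\ref{lem:converge} satisfies~\eqref{eq:YBE} near the
diagonal of~$U^3$.
\end{lemma}

\begin{proof}
Let $a=S(u,w)$, $b=S(v,w)$, $c=S(u,v)$, and $h=h(w)$. In this proof, a prime
denotes $\partial_w$. The equation $D(g)=0$ says that
\begin{equation}
\label{eq:suth}
h_2\,a_1a_2-a_1a_2\,h_1=a_1'a_2-a_1a_2',
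\end{equation}
and likewise for~$b$. We must show that $\Lambda=a_2b_1$ equals
$\tilde\Lambda=c_1^{-1}b_2a_1c_2$.

We first check that both $M=\Lambda$ and $M=\tilde\Lambda$ satisfy
\begin{equation}
\label{eq:suth2}
h_3\,M\,\tau M-M\,\tau M\,h_1=M'\,\tau M-M\,\tau M' .
\end{equation}
We have $\Lambda\,\tau\Lambda=a_2a_3\,b_1b_2$. Using \eqref{eq:suth} first for~$a$
(shifted by one site) and then for~$b$, we get
\[
h_3\,a_2a_3b_1b_2-a_2a_3b_1b_2\,h_1
=(a_2'a_3-a_2a_3')\,b_1b_2+a_2a_3\,(b_1'b_2-b_1b_2'),
\]
which is \eqref{eq:suth2} for~$\Lambda$. By symmetry, \eqref{eq:suth2} holds for
$b_2a_1$. Multiply that equation by $c_1^{-1}$ on the left and by $c_3$ on the right.
Since $c$ does not depend on~$w$, and $[c_1,h_3]=[c_3,h_1]=0$, the result is
\eqref{eq:suth2} for~$\tilde\Lambda$.

At $w=v$, both $\Lambda$ and $\tilde\Lambda$ equal~$c_2$. If they are not
identically equal, write
\[
\tilde\Lambda-\Lambda=(w-v)^k\Delta(u,v)+\cdots,\qquad
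\Delta(u,v)=(u-v)^l\Delta_0(v)+\cdots,
\]
where $k\ge1$, $\Delta_0\not\equiv0$, and the dots are terms of higher order in
$w-v$ and $u-v$, respectively. Subtract the two instances of~\eqref{eq:suth2} and
take the coefficient of $(w-v)^{k-1}$. This gives $\Delta\,c_3=c_2\,\tau\Delta$.
Since $c=1+O(u-v)$, it follows that $\Delta_0=\tau\Delta_0$, so $\Delta_0$ is a
scalar.

On the other hand,
\[
\tr(\Lambda^{-1}\Lambda')=\tr(a^{-1}a')+\tr(b^{-1}b')
=\tr(\tilde\Lambda^{-1}\tilde\Lambda').
\]
The coefficient of $(w-v)^{k-1}$ gives $\tr(c_2^{-1}\Delta)=0$, whence
$\tr\Delta_0=0$. So $\Delta_0=0$, a contradiction.
\end{proof}

The last step is the classical continuation of a function by means of an
addition theorem.

\begin{lemma}
\label{lem:continue}
The function $S$ of Lemma~\ref{lem:converge} extends meromorphically to $U\times U$.
\end{lemma}

\begin{proof}
Now let $a=S(u,v)$ and $b=S(v,w)$, and put $N_{a,b}(z)=b_2z_1a_2-a_1z_2b_1$. By
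Lemma~\ref{lem:YBE}, $N_{a,b}(S(u,w))=0$. On traceless elements,
$\lambda N_{1,1}$ is the identity. Since $\tr S=1$, we obtain, near the diagonal,
\begin{equation}
\label{eq:addition}
S(u,w)=1-(\lambda N_{a,b})^{-1}\lambda N_{a,b}(1),
\end{equation}
where the inverse is taken on traceless elements. The right side is a rational
function of $(a,b)$ whose denominator does not vanish at $(1,1)$.

By the Riemann mapping theorem, there is a coordinate in which $U$ is a disk or
the plane. Let $U_0$ be a disk with compact closure in~$U$, and let
$W_\rho=\{(u,w)\in U_0^2:|u-w|<\rho\}$, a convex set. For small~$\rho$, the function
$S$ is holomorphic on~$W_\rho$. If $S$ is meromorphic on~$W_\rho$, then
\eqref{eq:addition} with $v=(u+w)/2$ extends it meromorphically to $W_{2\rho}$.
After finitely many steps we reach $U_0^2$. Now let $U_0$ exhaust~$U$.
\end{proof}

\section{Proofs of Theorems \ref{th:spin}, \ref{th:one-point},
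\ref{th:obstruction}, and \ref{th:chain}}
\label{sec:main-proofs}

\begin{proof}[Proof of Theorem~\ref{th:obstruction}]
Let $R$ be an $R$-matrix for~$h$. Differentiating \eqref{eq:YBE} in~$v$ at $v=w$
shows that the gate $R(\theta+t,\theta)$ has zero defect. By
Proposition~\ref{pr:defect}, $[H,Q_n]=0$ for all~$n$. By Lemma~\ref{lem:converge},
$R/\tr R$ is determined by~$h$.

Conversely, let $[H,Q_n]=0$ for all~$n$. Lemma~\ref{lem:correct} gives a gate
$g=1+th+\cdots$ with $D(g)=0$. Apply Lemmas~\ref{lem:converge}--\ref{lem:continue}
to $g/\tr g=1+t(h-\tr h)+\cdots$. We obtain a meromorphic~$S$, which
satisfies~\eqref{eq:YBE} everywhere by analytic continuation. Then
$R(u,v)=e^{(u-v)\tr h(v)}S(u,v)$ is an $R$-matrix for~$h$. The relations
$[Q_m,Q_n]=0$ follow by induction on~$m$ from
\[
[Q_{m+1},Q_n]=B[Q_m,Q_n]-[Q_m,Q_{n+1}].
\]

Finally, let $\Omega=[H,Q_n]$ be the first nonzero commutator. By
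Lemma~\ref{lem:hokkyo} and induction, $Q_2,\dots,Q_n$ are charges. By
Lemma~\ref{lem:correct}, some gate has defect $t^{n-1}\omega+O(t^n)$, and
\eqref{eq:key} gives $\Omega=\pm(n-1)!\,\Sigma\omega$. So $\Omega$ is a three-site
charge. If \eqref{eq:resh} holds, then $[H,Q_3]=0$ by Lemma~\ref{lem:Q3}, and
Lemma~\ref{lem:hokkyo} with $Y=Q_{n-1}$ gives $[H,\Omega]=0$.
\end{proof}

Theorem~\ref{th:obstruction} and Lemma~\ref{lem:Q3} show that \eqref{eq:resh} is
necessary, and that an $R$-matrix is unique up to a scalar factor. In the next
three proofs we therefore assume that $h$ satisfies~\eqref{eq:resh} and has no
$R$-matrix, and derive a contradiction. Let $\Omega=[H,Q_n]\not\equiv0$ be as in
Theorem~\ref{th:obstruction}. It is a holomorphic function with values in a
finite-dimensional space, so its zeros do not accumulate in~$U$.

\begin{proof}[Proof of Theorem~\ref{th:chain}]
For every~$\theta$, the charge $\Omega(\theta)$ lies in $\cC(\theta)$. By
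Lemma~\ref{lem:form} with $Z=Q_n(\theta)$, it is also orthogonal to $\cC(\theta)$.
Hence it vanishes wherever the form is nondegenerate on $\cC(\theta)$, a
contradiction.

If $h(\theta)$ is Hermitian, then $\cC(\theta)$ is closed under
$\Sigma x\mapsto\Sigma x^*$. The form is then nondegenerate on $\cC(\theta)$, by the
positivity in Lemma~\ref{lem:form}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spin}]
Among the traceless three-site operators, fix a linear complement to the kernel
of~$\Sigma$. Write $\Omega=\Sigma y$, with $y$ holomorphic and taking values in this
complement, and write $Q_n=\Sigma q$. By Lemma~\ref{lem:ring}, there is an $L_0$
such that
\begin{equation}
\label{eq:ring}
y^{[L]}=[h^{[L]},q^{[L]}],\qquad [h^{[L]},y^{[L]}]=0
\qquad\text{for all $L\ge L_0$ and $\theta\in U$.}
\end{equation}
If $h(\theta)^{[L]}$ is diagonalizable, then so is $\ad h(\theta)^{[L]}$, and its
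kernel meets its image only in zero. For $L\ge L_0$ this gives $y(\theta)^{[L]}=0$.
If this happens for infinitely many~$L$, then $\Omega(\theta)=0$ by
Lemma~\ref{lem:ring}. Such points $\theta$ accumulate, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one-point}]
Keep the notation of the previous proof. By~\eqref{eq:ring},
\[
(y^{[L]})^k=\bigl[h^{[L]},\,q^{[L]}(y^{[L]})^{k-1}\bigr]
\]
is traceless for all $k\ge1$, so $y^{[L]}$ is nilpotent. (This is Jacobson's lemma.)
Conjugation by $\gamma\in\Gamma$ at every site fixes $H$ and~$K$, and hence
fixes~$\Omega$. By Lemma~\ref{lem:ring}, $y^{[L]}$ commutes with $\gamma^{\otimes L}$
for large~$L$.

Write $y(\theta)=(\theta-\theta_0)^r\,x(\theta)$, with $x$ holomorphic and
$x(\theta_0)\ne0$. For $\theta\ne\theta_0$ and large~$L$, the operator
$x(\theta)^{[L]}$ is nilpotent and commutes with $h(\theta)^{[L]}$ and with all
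$\gamma^{\otimes L}$. These properties pass to the limit $\theta\to\theta_0$. Since
$x(\theta_0)$ lies in the chosen complement, $\Sigma x(\theta_0)\neq0$. By
Lemma~\ref{lem:ring}, $x(\theta_0)^{[L]}\ne0$ for large~$L$. This contradicts the
hypothesis.
\end{proof}

\section{Proofs of Theorems \ref{th:fail-density} and \ref{th:fail-hamiltonian}}
\label{sec:fail-proofs}

\begin{lemma}
\label{lem:matrices}
Let $d\ge3$ be odd, and let $A^{(k)}=(\ad J)^kA$. Then $[A,A^{(k)}]=0$ for $k<d$,
and $[A,A^{(d)}]=-d\,(E_{1,d-1}+E_{2d})$.
\end{lemma}

\begin{proof}
We have $A^{(k)}=\sum_i(-1)^{k-i}\binom ki J^iAJ^{k-i}$. The product $AJ^iA$
equals~$A$ for $i=d-1$, and is zero otherwise. So $AA^{(k)}=A^{(k)}A=0$ for $k<d-1$.
For $k\ge d-1$, using that $d-1$ is even, we get
\[
[A,A^{(k)}]=\binom k{d-1}\bigl((-1)^kAJ^{k-d+1}-J^{k-d+1}A\bigr).
\]
This is zero for $k=d-1$, and equals $-d(AJ+JA)$ for $k=d$.
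\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fail-density}]
Here $H=\Sigma A$ and $K=\sum_jj\,A_j-\Sigma J$. So $B\,\Sigma y=\Sigma[J,y]$ for
every constant one-site $y$ that commutes with~$A$. By Lemma~\ref{lem:matrices} and
induction, $Q_{k+2}=\Sigma A^{(k)}$ for $k\le d$. Hence
$[H,Q_{k+2}]=\Sigma[A,A^{(k)}]$ vanishes for $k<d$. For $k=d$ it does not, because
the translates of a traceless one-site operator $y$ are orthogonal, so that
$(\Sigma y^*,\Sigma y)=\|y\|^2$. The last statement follows from Lemma~\ref{lem:Q3}
and Theorem~\ref{th:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fail-hamiltonian}]
Put $\pi^1=\pi$ and $\pi^0=1-\pi$. To a function
$\varphi\colon\{0,1\}^2\to\End(\CC^3)$, attach the operator
\[
\hat\varphi=\textstyle\sum_{a,b}\pi^a\otimes\varphi(a,b)\otimes\pi^b
\quad\text{on the sites $-1,0,1$.}
\]
Two such operators commute if they are centered at different sites, and all of them
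commute with every~$\pi_j$. At the same site, their commutator is computed pointwise
in $(a,b)$. If the values of $\varphi$ are traceless, then the translates of
$\hat\varphi$ are orthogonal. In that case $\Sigma\hat\varphi=0$ only if $\varphi=0$.

Let $l=A-J$, and define $f(a,b)=aJ+bl$ and $\rho(a,b)=aJ$. Then
\[
H=\Sigma\hat f+\mu\,\Sigma\pi,\qquad
K=\textstyle\sum_jj\,(\hat f_j+\mu\pi_j)-\Sigma\hat\rho .
\]
So $B\,\Sigma\hat\varphi=\Sigma[\hat\rho,\hat\varphi]$ whenever $[f,\varphi]=0$, and
$B\,\Sigma\pi=0$. Since $[\rho,f]=ab\,A^{(1)}$ and $f(1,1)=A$,
Lemma~\ref{lem:matrices} gives $Q_{k+2}=\Sigma(\pi\otimes A^{(k)}\otimes\pi)$ for
$k=1,2,3$. It also gives
\begin{equation}
\label{eq:Q5}
[H,Q_3]=[H,Q_4]=0,\qquad
[H,Q_5]=-3\,\Sigma\bigl(\pi\otimes(E_{12}+E_{23})\otimes\pi\bigr)\ne0 .
\end{equation}
In particular, $h$ satisfies~\eqref{eq:resh}.

Suppose that a constant $\tilde h$ with $\Sigma\tilde h=H$ has an $R$-matrix. By
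Lemma~\ref{lem:kernel}, $\tilde h=h+x\otimes1-1\otimes x+c$, with $x\in\End(V)$ and
$c\in\CC$. The elements \eqref{eq:boost} attached to $\tilde h$ are
$\tilde K=K+\Sigma x$ and $\tilde Q_3=Q_3+[H,\Sigma x]$. From $[H,\tilde Q_3]=0$ we get
\begin{equation}
\label{eq:gauge}
[H,[H,\Sigma x]]=0 .
\end{equation}
Write $x=x^++x^0+x^-$, where $[\pi,x^\pm]=\pm x^\pm$ and $[\pi,x^0]=0$. As
$\Sigma\pi$ commutes with~$H$, each of the three parts satisfies~\eqref{eq:gauge}.
For $x^\pm$ this reads $(\ad\Sigma\hat f\pm\mu)^2\,\Sigma x^\pm=0$. The left side is a
linear function of $x^\pm$ that depends polynomially on~$\mu$, and its leading
coefficient $x^\pm\mapsto\Sigma x^\pm$ is injective. So $x^\pm=0$, unless $\mu$ lies in
a finite set that does not depend on~$x$.

For $\mu$ outside this set, $x=y+c'\pi$ with $y\in\End(\CC^3)$ and $c'\in\CC$. Now
\eqref{eq:gauge} says that $[f(a,b),[f(a,b),y]]=0$ for all $a,b$, that is,
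\[
(\ad l)^2y=(\ad J)^2y=(\ad A)^2y=0 .
\]
The matrix $l=E_{13}-E_{21}-E_{32}$ has the three cube roots of unity as eigenvalues.
So the first equation gives $y=c_0+c_1l+c_2l^2$, where $l^2=E_{31}-E_{12}-E_{23}$.
Then $(\ad A)^2y=-2AyA=-2c_2A$, so $c_2=0$. Next,
$(\ad J)^2y=c_1A^{(2)}=c_1(E_{11}-2E_{22}+E_{33})$, so $c_1=0$.

Thus $x$ is a linear combination of $1$ and~$\pi$. It follows that $\Sigma x$ commutes
with $Q_2$, $Q_3$, and~$Q_4$, and hence $\tilde Q_5=Q_5$. By~\eqref{eq:Q5} and
Theorem~\ref{th:obstruction}, $\tilde h$ has no $R$-matrix, a contradiction.
\end{proof}

\end{document}
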